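# Approximately Optimal Data Auctions with Externalities

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller auctions a freely replicable data set to $n$ competing firms. Each firm privately knows its value for the data and the loss it suffers when each rival obtains it. Agarwal, Dahleh, Horel and Rui showed that exact revenue maximization in this model is intractable, and studied it under restrictions on the mechanism or on the dimension of the types. We remove both restrictions at the cost of a constant factor. For arbitrary bounded, independent parameters, we construct in polynomial time an auction that earns a constant fraction of the optimal Bayesian revenue. Each firm faces separate lotteries, a two-part tariff, or a nested menu with $O(\log n)$ tiers. Menus with $o(\log n)$ options cannot give such a guarantee. The restricted-dependency mechanisms studied previously lose a factor $\Theta(\sqrt n)$ in the worst case.

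**Keywords:** Data Markets, Externalities, Multidimensional Mechanism Design, Approximation

## 1 Introduction

A firm that buys data cares about who else receives it. A data seller can therefore charge a firm both for access and for keeping the data away from its rivals. Agarwal, Dahleh, Horel and Rui [1] model this by giving each firm $n$ parameters: one value and $n-1$ externalities.

Their hardest case is the one in which each firm knows the externalities it suffers. They prove that it contains the sale of $n$ items to one additive buyer. They then optimize over *restricted-dependency* mechanisms, in which the allocation to firm $j$ uses only the parameters that concern that allocation, and they also treat one-dimensional types. This leaves the following question.

> *Can a simple and efficiently computable data auction compete with the unrestricted optimum?*

We show that it can, up to a constant factor, whenever the parameters are independent. No regularity or symmetry is needed.

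**Why Is This Different from Selling Many Items?** For additive buyers of private goods, item prices and entry fees give a constant fraction of the optimal revenue [4, 7, 24]. Withholding data from a firm, however, benefits all of its rivals, whether or not they pay. The seller is deciding on $n$ non-excludable public goods, and a typical firm can have only a small influence on each decision. The seller can concentrate that influence on unusually low reports, which makes free riding costly. Revenue then depends on the lower tails of weighted sums of a firm's parameters, at every probability scale between $1$ and $1/n$.

**The Design of the Auction.** We first show that, up to a constant, the firms interact only through one variance constraint for each decision. This reduces the problem to designing a menu for a single buyer whose allocation must have small variance. Upper tails are handled by known methods. For lower tails we use a nested menu in which tier $k$ is chosen with probability at most $8^{-k}$. Its prices are successive quantiles in a queueing recursion. The main technical step shows that these prices control the lower-tail part of the revenue of every mechanism. The resulting bound is linear in the parameters of the variance constraint, which also yields the algorithm.

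**Outline of the Paper.** Section 2 gives the model. Section 3 states the main theorem and describes the auction. Section 4 gives lower bounds for simpler mechanisms, and Section 5 discusses extensions and limitations. Proofs are in the appendices.

### 1.1 Related Work

**Auctions with Externalities.** The model is that of [1], which builds on Jehiel, Moldovanu and Stacchetti [15, 16]. The threat we use against non-participants comes from these papers. Bonatti et al. [5] solve a related information-selling problem with one-dimensional types. We know of no earlier constant-factor guarantee for the multidimensional problem. The general reduction of Cai, Daskalakis and Weinberg [6] takes time polynomial in the number of types of a bidder, which here is exponential in $n$.

**Simple Multi-Item Auctions.** Our treatment of upper tails follows the core–tail method of Li and Yao [18] and Babaioff et al. [4], and the favorite-item decomposition of Cai, Devanur and Weinberg [7]. Two-part tariffs appear in [8, 24], and reductions to single buyers through ex ante constraints appear in [3, 8]. Lin, Shi and Xie [19] recently gave an approximation scheme for one additive buyer. These results concern private goods. Nested menus are studied, under different assumptions, by Yang [23].

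**Public Goods.** The small influence of a typical agent is a classical obstacle [2, 21]. Kleinberg and Yuan [17] identify the resulting $\sqrt n$ gap between revenue and welfare for a single project. Fang and Norman [10] and Jackson and Sonnenschein [14] show that linking sufficiently many decisions overcomes incentive and participation constraints. Our guarantee holds for every instance, including those in which a firm cares about only a few decisions. Gopalan, Nisan and Roughgarden [11] show that exact feasibility of interim rules is #P-hard to decide even for one project. We use a constant-factor description of feasibility instead.

## 2 Model

### 2.1 Valuations and Private Types

Let $N=[n]$ with $n\ge2$. An allocation is a vector $x\in[0,1]^n$, and bidder $i$ values it at
$$\nu_i(x)=v_ix_i-\sum_{j\ne i}\eta_{i\gets j}x_j .$$
Utilities are quasilinear. Bidder $i$ privately knows $t_{ii}:=v_i$ and $t_{ij}:=\eta_{i\gets j}$ for $j\neq i$. This is Scenario 1 of [1].

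**Assumption.** The $n^2$ parameters $t_{ij}$ are nonnegative, bounded and mutually independent.

Atoms and constant parameters are allowed. The type space of a bidder is the product of the supports of its parameters. The mechanisms we construct remain truthful on the box spanned by these supports.

Let $\ell_{ij}$ be the lowest point of the support of $t_{ij}$. We call $s_{ij}=t_{ij}-\ell_{ij}$ the *stake* of $i$ in decision $j$, and put $\Lambda=\sum_{i,j}\ell_{ij}$. Set $z_{ii}=x_i$ and $z_{ij}=1-x_j$ for $j\ne i$. Then
$$\nu_i(x)+\sum_{j\ne i}\eta_{i\gets j}=(\ell_i+s_i)\cdot z_i .$$
The added term does not depend on the outcome, so we use the right-hand side as bidder $i$'s valuation.

### 2.2 Auction Design Setup

A mechanism is *Bayes–Nash incentive compatible* (BNIC) if truthful reporting maximizes each type's expected utility when the others are truthful. It is *interim individually rational* (IR) if this utility is at least that of staying out.

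A bidder who stays out gets no data and pays nothing. In our normalization its utility is then nonnegative, and it is zero if all its rivals receive the data. Our mechanisms use this outside option. Thus IR amounts to nonnegative interim utility. Let $\mathrm{OPT}$ be the supremum of expected revenue over all BNIC and IR mechanisms.

A *single-buyer rule* assigns to each stake vector $s$ an allocation $y(s)\in[0,1]^n$ and a price $p(s)$ such that $u(s)=s\cdot y(s)-p(s)$ satisfies
$$u(s)\ge0,\qquad u(s')\ge u(s)+y(s)\cdot(s'-s)\quad\text{for all }s,s'. \tag{1}$$
An optimal choice from any menu that contains a free option is such a rule.

## 3 Revenue Maximization with Known Incoming Externalities

**Theorem 1.** *There is a BNIC and IR mechanism with nonnegative payments and expected revenue at least $\mathrm{OPT}/250000$. Each bidder chooses from one menu of one of the following kinds:*

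1. *a separately priced lottery for each decision;*
2. *a two-part tariff, consisting of an entry fee and a price for each decision;*
3. *a nested menu with $\lceil\log_8n\rceil+1$ tiers.*

*The choices are combined by formula (2) below. If the marginals are given as finite lists of rational values and probabilities, the menus can be computed in polynomial time, and the mechanism runs in expected polynomial time.*

Incentive compatibility is exact, and we have not optimized the constant. The proof is completed in Appendix D. The rest of this section presents its components.

### 3.1 Reduction to Single-Buyer Problems

**Proposition 2.**

*(a) For every BNIC and IR mechanism there are single-buyer rules $(y_i,p_i)$ such that $\sum_i\operatorname{Var}(y_{ij})\le1/4$ for all $j$ and the revenue is at most $\Lambda+\sum_i\mathbb Ep_i$.*

*(b) Given single-buyer rules with $p_i\ge0$ and $\sum_i\operatorname{Var}(y_{ij})\le3$ for all $j$, there is a BNIC and IR mechanism with nonnegative payments and revenue $\Lambda/2+\frac1{16}\sum_i\mathbb Ep_i$.*

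The proof is in Appendix A. The mechanism in (b) draws an independent sample $\tilde s_i$ of each bidder's stakes. Put
$$g_{ij}=\frac{y_{ij}(s_i)-y_{ij}(\tilde s_i)}4,\qquad \kappa_{ij}=\prod_{l\ne i}\bigl(1-\mathbb Eg_{lj}^2\bigr).$$
Let $\chi_{ij}\in\{0,1\}$ be independent coins with means $1/(2\kappa_{ij})$. Let $\epsilon_{ij}=1$ if $i=j$ and $\epsilon_{ij}=-1$ otherwise. The allocation is
$$x_j=\frac12+\frac12\operatorname{Im}\prod_{i\in N}\Bigl(1-g_{ij}^2+\sqrt{-1}\,\epsilon_{ij}\chi_{ij}g_{ij}\Bigr), \tag{2}$$
and bidder $i$ pays $p_i(s_i)/16+\ell_i\cdot z_i$.

Formula (2) is a complex Riesz product, of the kind used by Salem and Zygmund [22]. It lets every bidder move every decision at the same interim rate. Rounding $x_j$ at random to $0$ or $1$ changes no expected utility, so the seller can always deliver all of the data or none.

### 3.2 Three Menus

Fix one bidder and drop its index. Let $K=\lceil\log_8n\rceil$. For a nonnegative vector, $|\cdot|$ denotes the sum of its entries.

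**Definition.** A *budget* is a pair $\pi=(\sigma,\beta)$, where $\sigma\in(0,1)^n$ and $\beta=(\beta_{kj})_{0\le k\le K,\,j\in N}$ satisfies
$$2\beta_{kj}\le\beta_{k+1,j}\le8\beta_{kj}\quad(k<K),\qquad\beta_{Kj}\ge1. \tag{3}$$

The number $\sigma_j$ limits the bidder's typical influence on decision $j$. The number $\beta_{kj}$ limits its influence on an event of probability $8^{-k}$.

Given a budget, let $\theta_j=\min\{x\ge0:\mathbb P[s_j>x]\le\sigma_j^2\}$. This point lies in the support of $s_j$, and $\mathbb P[s_j\ge\theta_j]\ge\sigma_j^2$. Split each stake as $s_j=h_j+e_j$, where $h_j=\min(s_j,\theta_j)$. Define
$$H_j=(\mathbb Eh_j^2)^{1/2},\quad r_j=\max_{x\ge0}x\,\mathbb P[e_j\ge x],\quad r=\sum_jr_j,\quad C=\sum_j\mathbb E\bigl[e_j\mathbf 1\{e_j\le2r\}\bigr].$$
Note that $\sum_j\mathbb P[e_j>2r]\le1/2$.

The *trimmed* vector $s^\circ$ is obtained by redrawing each coordinate with $e_j>2r$ from its law conditioned on $e_j\le2r$. Its coordinates are independent, $s^\circ\le s$, and its law has density at most $2$ with respect to that of $s$.

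**Separate Lotteries.** For each $j$ with $H_j>0$, the bidder may buy any $y_j\in[0,\sigma_j\theta_j/H_j]$ at price $H_jy_j^2/(2\sigma_j)$. Put $R_1=\frac12\sum_j\sigma_jH_j$.

**Two-Part Tariff.** If $C>8r$, the entry fee is $C/2$ and decision $j$ has price $\theta_j$. The bidder buys it only if $s_j>\theta_j$. If $C\le 8r$, there is no fee, and each $j$ with $r_j>0$ is priced at $\theta_j$ plus a maximizer in the definition of $r_j$. Put $R_2=\max(r,C/8)$.

**Nested Tiers.** Let $k(j)=\min\{k\ge1:\beta_{kj}\ge1\}$, and put $B_k=\{j:k(j)=k\}$ and $U_k=\{j:k(j)>k\}$. Define the vector $c_k$ by $c_{kj}=1$ on $B_k$, $c_{kj}=\beta_{kj}$ on $U_k$, and $c_{kj}=0$ elsewhere. Given discounts $\Delta\in\mathbb R_+^K$, tier $k\in\{0,\dots,K\}$ offers
$$y=\mathbf 1-\tfrac13(c_1+\dots+c_k)\quad\text{at price}\quad\tfrac13(\Delta_{k+1}+\dots+\Delta_K).$$
Ties go to the smallest index. Put $R_3=\frac27|\Delta|$.

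To choose the discounts, write $X_k=\sum_{j\in B_k}s_j^\circ$ and $Y_k=\sum_{j\in U_k}\beta_{kj}s_j^\circ$. For $d\in\mathbb R_+^K$, consider Lindley's recursion [20]:
$$Z_0(d)=0,\qquad Z_k(d)=\bigl(Z_{k-1}(d)+X_k-d_k\bigr)^+,\qquad W_k(d)=Z_{k-1}(d)+X_k+Y_k .$$
Call $d$ *safe* if $\mathbb P[W_k(d)<d_k]\le8^{-k}$ for all $k$. Call it *ample* if $\mathbb P[W_k(d)\le d_k]\ge8^{-k}$ for all $k$. Increasing an ample vector keeps it ample.

Since $W_k(d)$ depends only on $d_1,\dots,d_{k-1}$, taking successive $8^{-k}$-quantiles gives a vector that is both safe and ample. To allow for rounding, we fix $\delta>0$ and let $\Delta$ be any safe vector for which $\Delta+\delta\mathbf 1$ is ample.

**Proposition 3.** *The three menus earn at least $R_1$, $R_2$ and $R_3$ respectively. Each has $y\in[0,1]^n$ and*
$$\operatorname{Var}(y_j)\le\sigma_j^2+\tfrac49\sum_{k=0}^K8^{-k}\beta_{kj}^2 .$$

The proof is in Appendix B.

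### 3.3 An Upper Bound on the Optimal Revenue

For a single-buyer rule, put $a(s)=\mathbb Ey-y(s)$. For $M\ge1$ define
$$\Gamma_j(M)=\sup\bigl\{\mathbb E[\rho\,|a_j|]:0\le\rho\le M,\ \mathbb E\rho=1\bigr\}. \tag{4}$$
This is the average of $|a_j|$ over its top $1/M$ quantile. A budget *covers* the rule if $\operatorname{Var}(y_j)\le\sigma_j^2$ and $\Gamma_j(8^k)\le\beta_{kj}$ for all $k$ and $j$.

**Theorem 4.** *Fix a budget $\pi$ and its three menus. There is an affine function $L_\pi$ on budgets, with nonnegative coefficients and constant term, such that:*

*(a) every single-buyer rule covered by a budget $\pi'$ has $\mathbb Ep\le L_\pi(\pi')$;*

*(b) $L_\pi(\pi)\le14000\max(R_1,R_2,R_3)+4000K\delta$.*

The proof is in Appendix C. After the upper tails are removed, what remains to be bounded is the mean of the concave function $w(s)=s\cdot\mathbb Ey-u(s)$. We condition on the event that a queue like the one above ends empty, on which $w$ is $O(|\Delta|+K\delta)$. We then pass gradually from the prior to this conditional law. The queue restarts whenever it empties, and this keeps the density at most $8^k$ during round $k$. So the change in the mean of $w$ during that round can be charged to $\beta_k$.

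It remains to divide influence among the bidders. Let $\Pi$ be the compact convex set of budget profiles $(\sigma_i,\beta_i)_{i\in N}$ with
$$\sigma_{ij}\ge\frac1{2n},\qquad\sum_i\sigma_{ij}^2\le\frac12,\qquad\sum_i\sum_{k=0}^K8^{-k}\beta_{ikj}^2\le4\qquad\text{for all }j. \tag{5}$$

**Lemma 5.** *Any single-buyer rules with $\sum_i\operatorname{Var}(y_{ij})\le1/4$ for all $j$ are covered by some profile in $\Pi$.*

The proof is in Appendix D. Conversely, since $\frac12+\frac{16}9<3$, the menus of any profile in $\Pi$ can be combined by Proposition 2(b).

## 4 Limits of Simpler Mechanisms

### 4.1 Restricted-Dependency Mechanisms

Let $\mathrm{OPT}_{\rm rd}$ be the optimal revenue when $x_j$ may depend only on $v_j$ and $(\eta_{i\gets j})_{i\ne j}$, as in [1, §4.1.2].

**Proposition 6.** *Every instance has $\mathrm{OPT}=O(\sqrt n)\cdot\mathrm{OPT}_{\rm rd}$. If all parameters are uniform on $[0,1]$, then $\mathrm{OPT}=\Omega(\sqrt n)\cdot\mathrm{OPT}_{\rm rd}$.*

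The proof is in Appendix E. Theorem 1 therefore improves the worst-case guarantee of this class by a factor of order $\sqrt n$.

**Remark.** The proposition concerns the best mechanism in the class. The rule displayed in [1, §4.1.2] uses $\eta+F(\eta)/f(\eta)$ as the virtual externality, and need not be that mechanism. Participation binds at the lowest externality, which leads to $\eta-(1-F(\eta))/f(\eta)$ instead. For two bidders with parameters uniform on $[0,1]$, the displayed rule $x_j=\mathbf 1\{v_j\ge\eta_{i\gets j}+\frac12\}$ earns $1/6$ per decision. A second-price auction between $v_j$ and $\eta_{i\gets j}$ earns $1/3$. None of our proofs uses that rule.

### 4.2 The Number of Tiers

**Proposition 7.** *Let $n\ge4$. Let $\eta_{i\gets1}$ and $\eta_{i\gets2}$ be uniform on $[0,1]$ for $i\ge3$, and let all other parameters be zero. Then $\mathrm{OPT}=\Omega(\sqrt{n\log n})$. Any BNIC and IR mechanism in which each bidder's interim allocation takes at most $M$ values earns $O(\sqrt{nM})$.*

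The proof is in Appendix E. It also shows that separate lotteries and two-part tariffs earn only $O(\sqrt n)$ on this instance. So the nested menus in Theorem 1 cannot be dropped, and their number of tiers has the right order, even when each firm cares about only two rivals.

## 5 Discussion of Results

**Summary of Results.** The table lists the worst-case ratio between $\mathrm{OPT}$ and the best revenue in each class, for independent parameters.

| Class of mechanisms | Ratio |
|---|---|
| Restricted dependency | $\Theta(\sqrt n)$ |
| At most $M$ interim options per bidder | $\Omega\bigl(\sqrt{(\log n)/M}\bigr)$ |
| Theorem 1 | $O(1)$ |

**Mixed Information Structures.** The discussion in [1, §5] raises the case in which firms know a mixture of incoming and outgoing externalities. Our guarantee extends to it. The proof is in Appendix D.

**Corollary 8.** *Theorem 1 holds whenever each bidder $i$ observes $v_i$ and each externality is observed by at most one bidder, whose identity is public.*

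**The Role of Independence.** We assume independence within a type as well as across bidders, whereas [1] assumes only the latter. Some such assumption is needed for a result about simple menus. For one additive buyer with correlated values, no menu of bounded size guarantees a positive fraction of the optimum [12]. The reduction of [1, §4.1.1] embeds that problem in the present one.

**Open Questions.** Our constant is large, and the theorem should be read as a structural result. We do not know the best constant, or whether a polynomial-time approximation scheme exists. We also do not know whether dominant-strategy mechanisms can earn a constant fraction of $\mathrm{OPT}$.

## References

1. A. Agarwal, M. Dahleh, T. Horel, M. Rui. Towards data auctions with externalities. *Games and Economic Behavior*, 2024. arXiv:2003.08345.
2. N. Al-Najjar, R. Smorodinsky. Pivotal players and the characterization of influence. *Journal of Economic Theory*, 2000.
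3. S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. *FOCS*, 2011.
4. M. Babaioff, N. Immorlica, B. Lucier, S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. *FOCS*, 2014.
5. A. Bonatti, M. Dahleh, T. Horel, A. Nouripour. Selling information in competitive environments. arXiv:2202.08780.
6. Y. Cai, C. Daskalakis, S. M. Weinberg. Optimal multi-dimensional mechanism design: reducing revenue to welfare maximization. *FOCS*, 2012.
7. Y. Cai, N. Devanur, S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. *STOC*, 2016.
8. S. Chawla, J. B. Miller. Mechanism design for subadditive agents via an ex ante relaxation. *EC*, 2016.
9. S. Dughmi, J. Hartline, R. Kleinberg, R. Niazadeh. Bernoulli factories and black-box reductions in mechanism design. *STOC*, 2017.
10. H. Fang, P. Norman. Overcoming participation constraints. Cowles Foundation Discussion Paper 1511R, 2006.
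11. P. Gopalan, N. Nisan, T. Roughgarden. Public projects, Boolean functions, and the borders of Border's theorem. *EC*, 2015.
12. S. Hart, N. Nisan. Selling multiple correlated goods: revenue maximization and menu-size complexity. *Journal of Economic Theory*, 2019.
13. M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combinatorics, Probability and Computing*, 2016.
14. M. Jackson, H. Sonnenschein. Overcoming incentive constraints by linking decisions. *Econometrica*, 2007.
15. P. Jehiel, B. Moldovanu, E. Stacchetti. How (not) to sell nuclear weapons. *American Economic Review*, 1996.
16. P. Jehiel, B. Moldovanu, E. Stacchetti. Multidimensional mechanism design for auctions with externalities. *Journal of Economic Theory*, 1999.
17. R. Kleinberg, Y. Yuan. On the ratio of revenue to welfare in single-parameter mechanism design. *EC*, 2013.
18. X. Li, A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. *PNAS*, 2013.
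19. T. Lin, Y. Shi, H. Xie. Computing near-optimal auctions with linear-size menus. arXiv:2612.30903.
20. D. V. Lindley. The theory of queues with a single server. *Proceedings of the Cambridge Philosophical Society*, 1952.
21. G. Mailath, A. Postlewaite. Asymmetric information bargaining problems with many agents. *Review of Economic Studies*, 1990.
22. R. Salem, A. Zygmund. On lacunary trigonometric series. *PNAS*, 1947.
23. F. Yang. Nested bundling. *American Economic Review*, 2025.
24. A. C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. *SODA*, 2015.

## Appendix A. Proof of Proposition 2

**Part (a).** Let $y_i(s_i)=\mathbb E[z_i\mid s_i]$, let $q_i$ be the interim payment, and put $p_i=q_i-\ell_i\cdot y_i$. A bidder with stakes $s$ who reports $\hat s$ has interim utility $s\cdot y_i(\hat s)-p_i(\hat s)$. So BNIC and IR give (1), and $\sum_i\mathbb Eq_i\le\Lambda+\sum_i\mathbb Ep_i$.

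By independence, the functions $\mathbb E[x_j\mid s_i]-\mathbb Ex_j$, for $i\in N$, are projections of $x_j-\mathbb Ex_j$ onto orthogonal subspaces of $L^2$. Hence $\sum_i\operatorname{Var}(y_{ij})\le\operatorname{Var}(x_j)\le1/4$.

**Part (b).** We have $\mathbb Eg_{ij}=0$ and
$$\sum_i\mathbb Eg_{ij}^2=\tfrac18\sum_i\operatorname{Var}(y_{ij})\le\tfrac38 .$$
Thus $\kappa_{ij}\ge5/8$, and the coins are well defined. Each factor in (2) has squared modulus at most $(1-g^2)^2+g^2\le1$, so $x_j\in[0,1]$.

The factors are independent. The factor of a truthful bidder $l$ has the real mean $1-\mathbb Eg_{lj}^2$. If $i$ reports $\hat s$, the expectation of $x_j$ is therefore $\frac12+\frac14\epsilon_{ij}\mathbb E[g_{ij}\mid\hat s]$. The expectation of $z_{ij}$ is
$$\tfrac12+\tfrac1{16}\bigl(y_{ij}(\hat s)-\mathbb Ey_{ij}\bigr).$$
With true stakes $s$, the interim utility is
$$s\cdot\bigl(\tfrac12\mathbf 1-\tfrac1{16}\mathbb Ey_i\bigr)+\tfrac1{16}\bigl(s\cdot y_i(\hat s)-p_i(\hat s)\bigr).$$
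The first term is nonnegative and does not depend on the report. So (1) gives BNIC and IR. The revenue formula follows from $\mathbb Ez_{ij}=1/2$. ∎

## Appendix B. Proof of Proposition 3

**Separate lotteries.** Since $H_j\ge\sigma_j\theta_j$, all the options have $y_j\le1$. The bidder chooses $y_j=\sigma_jh_j/H_j$. Then $\mathbb Ey_j^2=\sigma_j^2$, and the expected price is $\sigma_jH_j/2$.

**Two-part tariff.** Decision $j$ is bought only if $s_j>\theta_j$, so $\operatorname{Var}(y_j)\le\sigma_j^2$. If $C\le8r$, let ties be broken in favor of buying. The revenue is then $r=R_2$.

Suppose $C>8r$. The variable $\sum_je_j\mathbf 1\{e_j\le2r\}$ has mean $C$. Its variance is at most
$$\sum_j\int_0^{2r}2x\,\mathbb P[e_j\ge x]\,dx\le4r^2 .$$
By Chebyshev's inequality, the surplus $\sum_je_j$ exceeds the fee $C/2$ with probability at least $3/4$. The revenue is at least $3C/8\ge R_2$.

**Nested tiers.** By (3), $\sum_kc_{kj}\le3$, so all tiers lie in $[0,1]^n$. Also $c_{1j}+\dots+c_{kj}\le2\beta_{kj}$.

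If the bidder chooses tier $k\ge1$, then $\sum_{l<m\le k}(c_m\cdot s-\Delta_m)<0$ for every $l<k$. Now $c_m\cdot s\ge X_m+Y_m\ge X_m$, and
$$Z_{k-1}(\Delta)=\max_{0\le l\le k-1}\sum_{l<m\le k-1}(X_m-\Delta_m).$$
Hence $W_k(\Delta)<\Delta_k$. Since $\Delta$ is safe, tier $k$ is chosen with probability at most $8^{-k}$.

Tier $0$ is therefore chosen with probability at least $6/7$, and its price is $|\Delta|/3$. Finally,
$$\operatorname{Var}(y_j)\le\mathbb E(1-y_j)^2\le\sum_k8^{-k}(2\beta_{kj}/3)^2. \qquad∎$$

## Appendix C. Proof of Theorem 4

### C.1 The Lower Tails

In this subsection only, $s$ denotes the trimmed vector. All expectations refer to its law, and $\Gamma_j^\circ$ is defined by (4) under that law.

**Lemma 9.** *Let $d\in(0,\infty)^K$ be ample, with $\frac12\le d_{k+1}/d_k\le2$ for all $k<K$. There are numbers $\varphi_{lj}\ge0$, for $0\le l\le K$ and $j\in N$, that depend only on $\beta$, $d$ and the law of $s$, and have the following properties. First,*
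$$\sum_{l,j}\varphi_{lj}\beta_{lj}\le633|d| .$$
*Second, if bounded functions $w$ and $a$ satisfy $w(s)\le|s|$ and $w(s')\le w(s)+a(s)\cdot(s'-s)$ for all $s,s'$, then*
$$\mathbb Ew\le49|d|+\sum_j\Gamma_j^\circ(8)\,\mathbb Es_j+\sum_{l,j}\varphi_{lj}\Gamma_j^\circ(8^l).$$

*Proof.* Write $Z_k=Z_k(d)$ and $Z_k^*=Z_k(49d)$, so that $Z_k^*\le Z_k$. Let $\mathcal E=\{Z_K^*=0\}$. This event is decreasing in $s$, and it has positive probability because $d$ is ample. On $\mathcal E$ we have $|s|=\sum_kX_k\le49|d|$. Hence
$$\mathbb E[w\mid\mathcal E]\le49|d|. \tag{6}$$

For $Q\in[0,\infty]^n$, put
$$\rho_Q=\frac{\mathbb P\bigl[\mathcal E\mid(\max(s_j,Q_j))_{j\in N}\bigr]}{\mathbb P[\mathcal E]}.$$
Thus $\rho_Q$ is obtained from $\mathbf 1_{\mathcal E}/\mathbb P[\mathcal E]$ by averaging each coordinate over $\{s_j\le Q_j\}$. It is nonincreasing in $s$ and has mean $1$. We lower $Q$ from $\infty$ to $0$, one coordinate at a time. This moves $\mathbb E[\rho_Qw]$ from $\mathbb Ew$ to $\mathbb E[w\mid\mathcal E]$.

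**Step 1: the cost of one move.** Suppose $Q'$ is obtained by lowering $Q_j$, and $\rho_{Q'}\le M$. We claim that
$$\mathbb E[\rho_Qw]-\mathbb E[\rho_{Q'}w]\le\mathbb E[s_j\mid s_j\le Q_j]\;\Gamma_j^\circ(M). \tag{7}$$

Fix $s_{-j}$ and regard $\rho=\rho_{Q'}$, $w$ and $a_j$ as functions of $s_j$. Let $S,S'$ be independent draws of $s_j$ conditioned on $s_j\le Q_j$. The density $\rho_Q$ equals $\mathbb E\rho(S)$ on this event and equals $\rho$ elsewhere. So the left side of (7), conditioned on $s_{-j}$, is
$$\mathbb P[s_j\le Q_j]\cdot\mathbb E\bigl[(\rho(S)-\rho(S'))(w(S')-w(S))\mathbf 1\{S<S'\}\bigr].$$
When $S<S'$, we have $0\le\rho(S)-\rho(S')\le\rho(S)$ and $w(S')-w(S)\le|a_j(S)|\,S'$. The expression is therefore at most $\mathbb ES'\cdot\mathbb E[\rho\,|a_j|\mid s_{-j}]$. Averaging over $s_{-j}$ gives (7).

**Step 2: a bound on the density.** For $1\le k\le K$, let $\mathcal E_k$ be the event that the recursion for $Z^*$, restarted from zero at time $k$, ends at zero. It is decreasing and depends only on the coordinates in $U_k$. We have
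$$\{Z_k^*=0\}\cap\mathcal E_k\subseteq\mathcal E\subseteq\mathcal E_k ,$$
and the two events on the left are independent.

Let $A_{k,Q}=\{s_j\le Q_j\text{ for all }j\in U_k\}$, and suppose it has positive probability. By monotonicity, the numerator of $\rho_Q$ is at most $\mathbb P[\mathcal E_k\mid A_{k,Q}]\le\mathbb P[\mathcal E_k]/\mathbb P[A_{k,Q}]$. Hence
$$\rho_Q\le\frac1{\mathbb P[Z_k^*=0]\;\mathbb P[A_{k,Q}]}. \tag{8}$$

Set $Q^0=\infty$. For $k\ge1$, set $Q_j^k=d_k/\beta_{kj}$ on $U_k$ and $Q_j^k=0$ elsewhere. By (3) and the hypothesis on $d$, we have $Q^0\ge Q^1\ge\dots\ge Q^K=0$, and
$$\beta_{kj}Q_j^{k-1}\le16d_k\qquad(k\ge2,\ j\in B_k\cup U_k). \tag{9}$$

Put $\alpha_k=\mathbb P[Z_{k-1}+X_k\le d_k]$. Since $d$ is ample and $Y_k$ is independent of $Z_{k-1}+X_k$, we have $\alpha_k\mathbb P[Y_k\le d_k]\ge8^{-k}$. If $Q\ge Q^k$, then $\{Y_k\le d_k\}\subseteq A_{k,Q}$. In particular, all the conditioning events used below have positive probability. For $Q\ge Q^k$, inequality (8) gives
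$$\rho_Q\le8^k\cdot\frac{\alpha_k}{\mathbb P[Z_k^*=0]}\cdot\mathbb P[Y_k\le d_k\mid A_{k,Q}]. \tag{10}$$
Each of the last two factors is at most $1$.

**Step 3: the rounds.** Round $k$ lowers $Q^{k-1}$ to $Q^k$, first on $B_k$ and then on $U_k$. By (7) and (10), round $1$ costs at most $\sum_j\Gamma_j^\circ(8)\mathbb Es_j$.

For each move of a coordinate $j$ in a round $k\ge2$, we give below a number $\gamma_j\ge\mathbb E[s_j\mid s_j\le Q_j^{k-1}]$ and a bound $M\le8^k$ on the density after the move. Necessarily $M\ge1$. Let $l\ge0$ be least with $8^l\ge M$, and add $\gamma_j$ to $\varphi_{lj}$, starting from $\varphi=0$. Then (6) and (7) give the asserted bound on $\mathbb Ew$.

By (3), the move contributes to $\sum\varphi_{lj}\beta_{lj}$ at most
$$\gamma_j2^{l-k}\beta_{kj}\le2\gamma_j\beta_{kj}(M/8^k)^{1/3}. \tag{11}$$
It remains to show that these contributions total at most $633d_k$ in round $k$.

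**Step 4: the moves in $B_k$.** Here $1\le\beta_{kj}\le8$, so $Q_j^{k-1}\le16d_k$ by (9). Take $\gamma_j=\mathbb E[s_j\mid s_j\le16d_k]$ and $\mu=\sum_{j\in B_k}\gamma_j$. If $\mu=0$, these moves contribute nothing, so assume $\mu>0$.

Let $\mathbb P'$ be the law conditioned on $G=\{s_j\le16d_k\text{ for all }j\in B_k\}$. It is still a product law. Put $F(x)=\mathbb P'[Z_{k-1}+X_k\le x]$. For $x\ge0$,
$$\begin{aligned}(x+16d_k)F(x+16d_k)&\ge\mathbb E'\bigl[X_k\mathbf 1\{Z_{k-1}+X_k\le x+16d_k\}\bigr]\\&\ge\sum_{j\in B_k}\mathbb E'\bigl[s_j\mathbf 1\{Z_{k-1}+X_k-s_j\le x\}\bigr]\ \ge\ \mu F(x).\end{aligned}$$
The last inequality uses the independence of $s_j$ and $Z_{k-1}+X_k-s_j$.

Apply this at $x=d_k$, $17d_k$ and $33d_k$. Since $17\cdot33\cdot49<31^3$ and $\alpha_k=\mathbb P[G]F(d_k)$, we get
$$\mathbb P[Z_k^*=0]\ge\mathbb P[G]\,F(49d_k)\ge\Bigl(\frac\mu{31d_k}\Bigr)^3\alpha_k .$$
By (10), we may take $M=8^k\min(1,31d_k/\mu)^3$ for all these moves. By (11), they contribute at most $2\cdot\mu\cdot8\cdot31d_k/\mu=496d_k$.

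**Step 5: the moves in $U_k$.** Make these moves in increasing order of $j$. Take $\gamma_j=\mathbb E[s_j\mid s_j\le Q_j^{k-1}]$ and put $\omega_j=\beta_{kj}\gamma_j/(16d_k)$. By (9), $\omega_j\in[0,1]$.

Let $Q$ be the vector just after $j$ is moved. Conditioned on $A_{k,Q}$, the variables $\xi_m=\beta_{km}s_m/(16d_k)$, for $m\in U_k$ with $m>j$, are independent. They lie in $[0,1]$ and have means $\omega_m$. If $Y_k\le d_k$, then $\prod_m(1-\xi_m)\ge1-\sum_m\xi_m\ge15/16$. By Markov's inequality and (10), we may take
$$M=8^k\min\Bigl\{1,\ \tfrac{16}{15}\prod_{m\in U_k,\,m>j}(1-\omega_m)\Bigr\}.$$

Put $\Omega_j=\sum_{m\in U_k,\,m>j}\omega_m$. The intervals $[\Omega_j,\Omega_j+\omega_j)$ are disjoint and have length at most $1$. By (11), these moves contribute at most
$$32\bigl(\tfrac{16}{15}\bigr)^{1/3}d_k\sum_{j\in U_k}\omega_j\exp(-\Omega_j/3)\le32\bigl(\tfrac{16}{15}\bigr)^{1/3}d_k\int_0^\infty\exp\Bigl(\frac{1-x}3\Bigr)dx\le137d_k .$$
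Since $496+137=633$, the lemma follows. ∎

### C.2 The Upper Tails

We return to the notation of Section 3.2. Let $(y,p)$ be a single-buyer rule covered by $\pi'=(\sigma',\beta')$. Put $w(s)=s\cdot\mathbb Ey-u(s)$ and $a=\mathbb Ey-y$.

By (1), $u$ is nondecreasing, and $w$ and $a$ satisfy the hypotheses of Lemma 9. Since $|a_j|\le1$, the function $w$ is $1$-Lipschitz in the $\ell_1$ norm. Decompose the price as
$$p(s)=\underbrace{e\cdot y(s)-u(s)+u(h)}_{T(s)}-h\cdot a(s)+w(h). \tag{12}$$

**The first term.** Define $P_j(s)=e_jy_j(s)-u(s)+u(h_j,s_{-j})$, which is nonnegative by (1). For fixed $s_{-j}$, it is the payment of a buyer with value $e_j$ in a truthful, individually rational single-item mechanism. That mechanism has allocation $y_j(\theta_j+e_j,s_{-j})$ and utility $u(\theta_j+e_j,s_{-j})-u(\theta_j,s_{-j})$.

By Myerson's theorem, no such mechanism earns more than the best posted price (see [12] for the statement with general distributions). Since $e_j$ is independent of $s_{-j}$, we get $\mathbb EP_j\le r_j$.

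Let $J$ be an index maximizing $e_j$. Since $u(h)\le u(h_J,s_{-J})$, we have $T\le P_J+\sum_{j\ne J}e_j$. Given $e_j=x>0$, the probability that $j\ne J$ is at most $\sum_{l\ne j}\mathbb P[e_l\ge x]\le r/x$. Splitting according to whether $e_j\le2r$ gives
$$\mathbb ET\le r+C+r\sum_j\mathbb P[e_j>2r]\le\tfrac32r+C. \tag{13}$$

**The second term.** By Cauchy–Schwarz,
$$\mathbb E[-h\cdot a]\le\sum_j\sigma_j'H_j. \tag{14}$$

**The third term.** Let $e_j^\circ=(s_j^\circ-\theta_j)^+$. Then $\sum_j\mathbb Ee_j^\circ\le2C$ and
$$|h_j-s_j^\circ|\le e_j^\circ+\theta_j\mathbf 1\{e_j>2r\}.$$
Also $\theta_j\mathbb P[e_j>2r]\le\theta_j\sigma_j^2\le\sigma_jH_j$. Hence
$$\mathbb Ew(h)\le\mathbb Ew(s^\circ)+2C+\sum_j\sigma_jH_j. \tag{15}$$

Set $d_k=\max_l2^{-|k-l|}(\Delta_l+\delta)$. This vector satisfies the hypotheses of Lemma 9, and $|d|\le3(|\Delta|+K\delta)$.

From (4), $\Gamma_j(\lambda M)\le\lambda\Gamma_j(M)$ for $\lambda\ge1$. By Cauchy–Schwarz, $\Gamma_j(M)\le\sqrt M\sigma_j'$. The trimmed law has density at most $2$, so $\Gamma_j^\circ(M)\le\Gamma_j(2M)$. Therefore
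$$\Gamma_j^\circ(8^l)\le2\beta_{lj}',\qquad\Gamma_j^\circ(8)\le\min(1,4\sigma_j').$$
Since $\mathbb Es_j^\circ\le H_j+\mathbb Ee_j^\circ$, Lemma 9 gives
$$\mathbb Ew(s^\circ)\le49|d|+4\sum_j\sigma_j'H_j+2C+2\sum_{l,j}\varphi_{lj}\beta_{lj}'. \tag{16}$$

**Conclusion.** Combining (12)–(16) proves part (a) with
$$L_\pi(\pi')=\tfrac32r+5C+\sum_j\sigma_jH_j+49|d|+5\sum_jH_j\sigma_j'+2\sum_{l,j}\varphi_{lj}\beta_{lj}' .$$
The coefficients depend neither on the rule nor on $\pi'$. At $\pi'=\pi$,
$$L_\pi(\pi)\le12R_1+42R_2+1315|d|\le12R_1+42R_2+13808R_3+3945K\delta .$$
This proves part (b). ∎

## Appendix D. Proofs of Lemma 5, Theorem 1 and Corollary 8

### D.1 Proof of Lemma 5

For each bidder, take
$$\sigma_j=\max\Bigl\{\frac1{2n},\sqrt{\operatorname{Var}(y_j)}\Bigr\},\qquad\beta_{kj}=\max\Bigl\{8^{k-K},\ \max_{0\le l\le k}2^{k-l}\Gamma_j(8^l)\Bigr\}.$$
Condition (3) follows from $\Gamma_j(8M)\le8\Gamma_j(M)$. This budget covers the rule, and the conditions on $\sigma$ in (5) hold.

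Hardy's inequality states that $\int_0^1\bigl(\frac1q\int_0^qf\bigr)^2dq\le4\int_0^1f^2$. Apply it to the decreasing rearrangement of $|a_j|$. Since $\Gamma_j$ is nondecreasing,
$$\tfrac78\sum_{l\ge0}8^{-l}\Gamma_j(8^l)^2\le\int_0^1\Gamma_j(1/q)^2\,dq\le4\operatorname{Var}(y_j).$$
Bounding the square of a maximum by the sum of the squares gives
$$\sum_k8^{-k}\beta_{kj}^2\le\tfrac87\,8^{-K}+2\sum_l8^{-l}\Gamma_j(8^l)^2\le\frac8{7n}+\frac{64}7\operatorname{Var}(y_j).$$
The sum over bidders is at most $24/7<4$. ∎

### D.2 Proof of Theorem 1

If all stakes vanish, then $\mathrm{OPT}\le\Lambda$, and Proposition 2(b) with trivial menus suffices. Otherwise put
$$R^*=\max_{i,j}\max_{x\ge0}x\,\mathbb P[s_{ij}\ge x]>0 .$$
Selling control of one decision to one bidder at a posted price shows that $R^*\le\mathrm{OPT}$. Take $\delta=R^*/(400000\,nK)$.

**The revenue guarantee.** Given $\pi\in\Pi$, offer each bidder $i$ the menu with the largest of $R_1,R_2,R_3$, and call that number $R^{(i)}$. By Propositions 2(b) and 3, the resulting mechanism is BNIC and IR. It earns at least
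$$V(\pi)=\Lambda/2+\tfrac1{16}\sum_iR^{(i)} .$$

Put $\mathcal L_\pi(\pi')=\Lambda+\sum_iL_{\pi_i}(\pi_i')$. Fix a BNIC and IR mechanism with revenue at least $0.99\,\mathrm{OPT}$. By Proposition 2(a) and Lemma 5, its single-buyer rules are covered by some $\pi^*\in\Pi$. Theorem 4 gives, for every $\pi\in\Pi$,
$$\mathcal L_\pi(\pi^*)\ge0.99\,\mathrm{OPT},\qquad\mathcal L_\pi(\pi)\le224000\,V(\pi)+0.01\,\mathrm{OPT}. \tag{17}$$
Taking $\pi=\pi^*$ proves the guarantee.

**Computing the menus for a given profile.** Suppose the marginals are finite and rational, and $\pi\in\Pi$ is rational. The numbers $\theta_j$, $r_j$, $C$ and the trimmed marginals are computed directly.

Replace $H_j$ by a rational upper bound within a factor $1.01$, and let $R_1=\sum_j\sigma_j\mathbb Eh_j^2/(2H_j)$, summed over $j$ with $H_j>0$. The proofs above remain valid with $13R_1$ in place of $12R_1$. So Theorem 4 is unaffected.

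To find $\Delta$, round each summand of $X_k$ and $Y_k$ down to a multiple of $\delta/n$. Run the recursion on the rounded variables, taking $\Delta_k$ to be the smallest $8^{-k}$-quantile of the rounded $W_k$.

Rounding down only lowers $W_k$, so $\Delta$ is safe. The rounding error in $X_k+Y_k$ is at most $\delta$. By induction, $Z_k(\Delta+\delta\mathbf 1)$ is at most the rounded $Z_k$. Hence $W_k(\Delta+\delta\mathbf 1)$ exceeds the rounded $W_k$ by at most $\delta$, and $\Delta+\delta\mathbf 1$ is ample.

Since $\theta_j\sigma_j^2\le R^*$ and $r\le nR^*$, every trimmed stake is at most $(4n^2+2n)R^*$. So the rounded variables take polynomially many values, and their laws can be computed exactly by convolution. The coefficients $\varphi_{lj}$ are given by the rational formulas in Steps 3–5 of Lemma 9. Thus the menus, $V(\pi)$ and $\mathcal L_\pi$ are computable in polynomial time.

**Finding a good profile.** Every coordinate of every $\pi\in\Pi$ is at least $1/(8n)$, and $V(\pi)\le\mathrm{OPT}$. The coefficients and constant term of $\mathcal L_\pi$ are nonnegative. So (17) implies that its gradient has $\ell_1$ norm at most $2\cdot10^6\,n\,\mathrm{OPT}$. Let $G_\pi$ be this gradient divided by its $\ell_1$ norm, or zero if the gradient vanishes.

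Put $\lambda=1/(10^9n)$. Starting anywhere in $\Pi$, repeatedly replace $\pi$ by the Euclidean projection of $\pi+\lambda G_\pi$ onto $\Pi$. Whenever $G_\pi\cdot(\pi^*-\pi)>\lambda$, the squared distance to $\pi^*$ falls by at least $\lambda^2$.

The set $\Pi$ is given by explicit linear and convex quadratic inequalities. It has polynomial diameter and contains a ball of inverse-polynomial radius around the point $\sigma_{ij}=0.6/\sqrt n$, $\beta_{ikj}=1.1\cdot7^{k-K}$. Standard convex programming therefore finds a rational point of $\Pi$, of polynomial bit length, within any inverse-polynomial distance of the projection. With sufficient accuracy, the squared distance still falls by $\lambda^2/2$.

After polynomially many steps, some iterate has $G_\pi\cdot(\pi^*-\pi)\le\lambda$. For that iterate, $\mathcal L_\pi(\pi^*)-\mathcal L_\pi(\pi)\le0.01\,\mathrm{OPT}$. By (17),
$$V(\pi)\ge\frac{0.97\,\mathrm{OPT}}{224000}\ge\frac{\mathrm{OPT}}{250000}.$$
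We output the iterate with the largest $V$.

**Running the mechanism.** Only the coins $\chi_{ij}$ need comment, since we do not compute $\kappa_{ij}$. As in [9], we preserve exact incentives by using a Bernoulli factory. Huber [13] gives an explicit algorithm that, from coins of unknown mean $q\le(1-\varepsilon)/2$, produces a coin of mean exactly $2q$ using $O(1/\varepsilon)$ flips in expectation.

For each $l\ne i$, draw a fresh copy of $g_{lj}$ from the prior and flip a coin with probability $g_{lj}^2$ of heads. The event that at least one lands heads has probability $1-\kappa_{ij}\le3/8$. The factory thus supplies coins of mean $2(1-\kappa_{ij})$.

Draw an integer $m\ge0$ with probability $2^{-m-1}$, and set $\chi_{ij}=1$ if $m$ such coins all land heads. Then
$$\mathbb E\chi_{ij}=\tfrac12\sum_{m\ge0}(1-\kappa_{ij})^m=\frac1{2\kappa_{ij}},$$
and the expected running time is polynomial. ∎

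### D.3 Proof of Corollary 8

If $i$ does not observe $\eta_{i\gets j}$, set $\ell_{ij}=\mathbb E\eta_{i\gets j}$ and $s_{ij}=0$. Bidder $i$ then knows $(s_i,o_i)$, where $o_i$ lists the parameters it observes in other bidders' valuations. It suffices to check Proposition 2.

For (a), fix a report of $i$. Let $y_i$ be the expectation of $z_i$, and let $p_i$ be the expected payment minus $\mathbb E\sum_j(t_{ij}-s_{ij})z_{ij}$. By independence, both depend only on the report. The subtracted term is at most $\sum_j\ell_{ij}$, and the interim utility is $s_i\cdot y_i-p_i$. So the truthful utility does not depend on $o_i$. Averaging $y_i$ and $p_i$ over $o_i$ gives a rule satisfying (1), with allocation $\mathbb E[z_i\mid s_i]$. The rest of the proof is unchanged.

For (b), the mechanism ignores the reports of $o_i$. Each externality that its victim does not observe is therefore independent of the allocation, and it enters interim utility through its mean. The same computation applies. ∎

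## Appendix E. Proofs of Propositions 6 and 7

### E.1 Proof of Proposition 6

**Upper bound.** Use $\sigma_{ij}=1/\sqrt{2n}$ in Section 3.2. Since $u\ge0$, every single-buyer rule has $p\le T+|h|$. Inequality (13) does not use a covering budget, so $\mathbb Ep\le\frac32r+C+\sum_jH_j$.

Here $\sum_jH_j=2\sqrt{2n}\,R_1$. If $r=0$ then $C=0$, and otherwise
$$C\le\sum_j\Bigl(\frac rn+\int_{r/n}^{2r}\frac{r_j}x\,dx\Bigr)=r(1+\ln2n).$$
Thus $\mathbb Ep=O(\sqrt n)\max(R_1,r)$.

Separate lotteries earn $R_1$, and the tariff with no fee earns $r$. In both menus $y_j$ depends only on $s_j$. Offer each bidder the better of the two. Averaged over the seller's randomness, (2) is then a restricted-dependency allocation. Proposition 2 gives the bound.

**Lower bound.** Let all parameters be uniform on $[0,1]$. In a restricted-dependency mechanism, $y_{ij}$ depends only on $s_{ij}$. So $u_i(s_i)=u_i(0)+\sum_j\int_0^{s_{ij}}y_{ij}$. Integration by parts and Cauchy–Schwarz give
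$$\sum_i\mathbb Ep_i\le\sum_{i,j}\mathbb E[(2s_{ij}-1)y_{ij}]\le\sum_{i,j}\sqrt{\operatorname{Var}(y_{ij})/3}\le\frac{n^{3/2}}{2\sqrt3}. \tag{18}$$

For comparison, use a veto mechanism in the spirit of [10]. Ask every bidder to pay $(n-1)/4$. If all agree, nobody gets the data. Otherwise everybody gets it and nobody pays.

It is a dominant strategy for $i$ to agree exactly when $\sum_{j\ne i}\eta_{i\gets j}-(n-1)/4\ge v_i$, and the mechanism is IR. By Hoeffding's inequality and a union bound, all bidders agree with probability $1-o(1)$. So $\mathrm{OPT}\ge(1-o(1))n^2/4$. ∎

### E.2 Proof of Proposition 7

**The optimal revenue.** Let $m=\lfloor\log_4n\rfloor$ and $\tau=(nm)^{-1/2}$. Offer each bidder $i\ge3$ the tiers $k=0,\dots,m$, where tier $k$ has $y_1=y_2=1-(2^k-1)\tau$ and price $(m-k)\tau$. These are feasible because $2^m\tau\le1$.

Tier $k\ge1$ beats tier $k-1$ only if $s_1+s_2<2^{1-k}$, which has probability $2\cdot4^{-k}$. Hence $\operatorname{Var}(y_j)\le2m\tau^2=2/n$. Tier $0$ is chosen whenever $s_1+s_2\ge1$, so the menu earns at least $m\tau/2$. Proposition 2(b) gives
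$$\mathrm{OPT}\ge\frac{n-2}{32}\sqrt{m/n}.$$

**Small menus.** Here $\Lambda=0$, and bidders $1$ and $2$ pay at most zero in expectation. For another bidder, define $w$ and $a$ on $[0,1]^2$ as in Appendix C.2, and write $\|\cdot\|$ for the Euclidean norm. Then $p=w-s\cdot a$ and $w(0)\le0$. By concavity, $w(s)-w(0)=\int_0^1a(\lambda s)\cdot s\,d\lambda$. Substituting $x=\lambda s$ gives
$$\mathbb Ew\le\int_{[0,1]^2}\|a(x)\|\,\|x\|\int_{\|x\|_\infty}^1\lambda^{-3}\,d\lambda\,dx\le\int_{[0,1]^2}\frac{\|a(x)\|}{\|x\|}\,dx .$$

Among subsets of the quadrant with area $A$, the integral of $1/\|x\|$ is largest on a quarter disc, where it is less than $2\sqrt A$. Suppose $a$ takes at most $M$ values. Summing over its level sets and applying Cauchy–Schwarz gives $\mathbb Ew\le2(M\,\mathbb E\|a\|^2)^{1/2}$. So
$$\mathbb Ep\le(2\sqrt M+\sqrt2)\,(\mathbb E\|a\|^2)^{1/2}.$$
By Proposition 2(a), the sum of $\mathbb E\|a\|^2$ over bidders is at most $1/2$. The total revenue is therefore $O(\sqrt{nM})$.

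The same argument bounds the other two menus. A two-part tariff on two decisions has at most four allocations. Separate lotteries satisfy $\mathbb Ep=O\bigl((\mathbb E\|a\|^2)^{1/2}\bigr)$ by the computation in (18). So any combination of these two menus earns $O(\sqrt n)$. ∎
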